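\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\oleq}{\leqslant_{\mathrm{o}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Paolini and Quadrellaro proved that the theories of open Steiner systems, generalised polygons, nets, affine planes and projective Benz planes are complete, decidable and strictly stable. We improve their theorem in two directions.
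\newline (1) We remove projectivity. The free M\"obius planes in which circles may be disjoint are elementarily equivalent and strictly stable, and likewise for Laguerre and Minkowski planes.
\newline (2) We determine the complexity of all these theories. They are \textsc{Tower}-complete and, up to an additive constant, each quantifier alternation costs exactly one exponential.
\newline We also show that none of these theories has an isolated type.
\end{abstract}

\title[Free Benz planes and the decision problem]{Free Benz Planes and the Decision Problem for Open Incidence Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Free constructions entered incidence geometry with Hall \cite{hall}, who completed a partial projective plane by repeatedly adding the missing lines and intersection points. Similar processes were later defined for affine planes and circle geometries \cite{SS,HS} and for generalised polygons \cite{tits}. Funk and Strambach \cite{FS} give a uniform account. The free objects are always \emph{open}: roughly, their finite parts can be dismantled one small piece at a time.

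Hyttinen and Paolini \cite{HP} showed that the theory of open projective planes is complete, decidable and strictly stable. Ammer and Tent \cite{AT} extended this to generalised polygons, and Barbina and Casanovas \cite{BC} proved completeness and stability for Steiner triple systems. Paolini and Quadrellaro \cite{PQ} treated the classes (1)--(5) below simultaneously. For each of them they showed that the theory $T^+$ of non-degenerate open structures is complete, decidable and strictly stable, has no prime model and is not model complete. They also described forking.

Their theorem leaves two questions. The first concerns M\"obius, Laguerre and Minkowski planes, collectively called Benz planes. These are covered only when they are \emph{projective}, that is, when any two circles meet. In the ordinary free completion, however, disjoint circles stay disjoint, and it is observed in \cite[\S4.6]{PQ} that the theory considered there becomes incomplete without projectivity. Are the ordinary free Benz planes nevertheless elementarily equivalent? The second question concerns decidability, which is deduced in \cite{HP,PQ} from completeness and so comes with no time bound. How hard are these theories?

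We answer both questions. Put $\exp_0(m)=m$, $\exp_{k+1}(m)=2^{\exp_k(m)}$ and $\tow(n)=\exp_n(1)$. Let $T^+_k$ be the set of prenex consequences of $T^+$ with at most $k$ quantifier blocks.

\begin{maintheorem}
Let $T^+$ be the theory of the non-degenerate open structures in one of the following classes:
\begin{enumerate}[(1)]
\item $(k,n)$-Steiner systems, $2\leq k<n$;
\item generalised $n$-gons, $n\geq 3$;
\item $k$-nets, $k\geq 3$;
\item affine planes;
\item projective M\"obius, Laguerre or Minkowski planes;
\item M\"obius, Laguerre or Minkowski planes, with the ordinary free completion and with openness as in Definition~\ref{def:benz}.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item $T^+$ is complete, so the non-degenerate free structures of the class are elementarily equivalent. It is strictly stable and not model complete, and forking is described by free amalgamation (Theorem~\ref{thm:forking}).
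\item There is a constant $c$ such that, for every $k\geq 1$, the set $T^+_k$ is in $k$-\textsc{ExpTime} and $T^+_{k+c}$ is $k$-\textsc{ExpTime}-hard. The whole theory is \textsc{Tower}-complete. On sentences of length $n$ it is decidable in time $\tow(cn)$, but not in time $\tow(\lfloor n/c\rfloor)$.
\item $T^+$ has two countable models which realise no common type. So it has no isolated type, and in particular no prime model.
\end{enumerate}
\end{maintheorem}

For the classes (1)--(5), part (a) and the absence of a prime model are in \cite{PQ}. To our knowledge everything about class (6) is new, and (b) and the first assertion of (c) are new even for projective planes. We do not determine the best constant $c$.

Class (6) needs a stricter notion of openness than that of \cite{PQ}, and Proposition~\ref{prop:sharp} shows that ours is forced. With the weaker notion, every graph is definable in some open Benz plane. Moreover, a plane freely generated by a finite configuration that is open in the weaker sense satisfies $T^+$ exactly when that configuration is open in our sense. The resulting class of configurations is not hereditary, so the framework of \cite{PQ} does not apply. We use a different one, and our proofs do not depend on the results of \cite{PQ}.

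We now describe the methods and their sources. Our \emph{constructions} are a form of the HF-orders of Siebenmann \cite{sieben}, in the non-well-founded version of \cite{HP,PQ}. Generic elements are found by re-rooting an infinite tree, an idea from \cite{HP} that also underlies \cite{BC,PQ}. Conditions (B) and (C) below adapt the algebraic amalgamation property and condition (D2) of \cite{PQ}. The upper bound in (b) comes from a back-and-forth argument on closures of bounded depth, in the style of Ferrante and Rackoff \cite{FR}; compare Je\v{r}\'abek's analysis of hereditarily bounded sets \cite{jerabek}. That pairing makes a theory non-elementary is classical \cite{FR,CH,vorobyov}. The new point is that all these geometries define a form of pairing without parameters (Theorem~\ref{thm:pairing}).

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:general} derives (a)--(c) from five combinatorial conditions, and Section~\ref{sec:app} verifies these conditions for each class.

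\section{Preliminaries and notations}\label{sec:prelim}

\begin{notation}
Graphs are simple, their vertices are divided into finitely many sorts, and all maps preserve sorts. A subset of a graph carries the induced structure, whereas a \emph{subgraph} need not be induced. We often write $AB$ for $A\cup B$. For model theory we refer to \cite{TZ}.

The class $k$-\textsc{ExpTime} consists of the problems decidable in time $\exp_k(p(n))$ for a polynomial $p$, and hardness for it refers to polynomial-time reductions. The class \textsc{Tower} consists of the problems decidable in time $\tow(f(n))$ for an elementary function $f$, and hardness for it refers to elementary reductions \cite{schmitz}.
\end{notation}

\begin{definition}
A \emph{system} consists of three finite collections of finite connected graphs, considered up to isomorphism.
\begin{enumerate}[(1)]
\item The \emph{forbidden graphs}, each with at least one edge. A \emph{partial geometry} is a graph with no forbidden subgraph.
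\item The \emph{rules}, each with a partition $(P,X)$ of its vertices such that $X\neq\emptyset$. A rule is \emph{tight} if the union of sufficiently many copies of it, disjoint over $P$, is not a partial geometry. Otherwise it is \emph{loose}.
\item The \emph{patterns}, each with a distinguished vertex. A subset $D$ of a graph $B$ is \emph{full} if, whenever a subgraph of $B$ is a pattern whose other vertices lie in $D$, its distinguished vertex also lies in $D$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{step} over a partial geometry $A$ is a rule $(P,X)$ with $P\subseteq A$ and $X\cap A=\emptyset$. Its result $A+X$ is the union of the graphs $A$ and $PX$. The step is \emph{legal} if $A+X$ is a partial geometry. We call $A$ \emph{complete} if no tight step over it is legal. A \emph{free completion} of $A$ is a complete partial geometry obtained from $A$ by a well-ordered sequence of legal tight steps.
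\end{definition}

Free completions exist, because only finitely many tight steps can be performed over a given $P$, and an illegal step stays illegal.

\begin{definition}
A \emph{construction} of a partial geometry $B$ is a partition of $B$ into \emph{cells} $X$, each with a \emph{base} $P(X)\subseteq B\setminus X$, such that:
\begin{enumerate}[(1)]
\item each $(P(X),X)$ is a rule;
\item if an edge joins two cells, then one of its ends lies in the base of the cell of the other;
\item the relation ``$X'$ meets $P(X)$'' between cells has no cycles.
\end{enumerate}
We call $B$ \emph{open} if it has a construction, and \emph{constructed} if one has been chosen. For $x$ in a cell $X$ we draw an \emph{arrow} $x\to y$ to each $y\in X\cup P(X)$. Let $\cl^r(S)$ be the set of vertices reachable from $S$ by at most $r$ arrows, and let $\cl(S)=\bigcup_r\cl^r(S)$. A set $S$ is \emph{closed} if $\cl(S)=S$. We write $A\oleq B$, and call $A$ \emph{strong} in $B$, if $A$ is closed in some construction of $B$.
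\end{definition}

A construction is determined by its arrows, and being a construction is a first-order property of $(B,\to)$. The sets $\cl^1(x)$ have bounded size, and every edge carries an arrow in at least one direction. Every finite non-empty set $S$ has a \emph{top cell}, that is, a cell $W$ which meets $S$ and receives no arrow from $S\setminus W$. A \emph{twin} of a step $(P,X)$ over a constructed graph is a cell $X'$ with base $P$ such that $PX'\cong_P PX$.

\begin{lemma}\label{lem:basic}
Let $A$ and $C$ be closed in a constructed graph $B$.
\begin{enumerate}[(1)]
\item The construction restricts to $A$, and replacing this restriction by any other construction of $A$ gives a construction of $B$. Hence $\oleq$ is transitive.
\item $AC$ is closed, and no edge joins $A\setminus C$ to $C\setminus A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed set is a union of cells and no arrow leaves it. Both claims follow, since every edge carries an arrow.
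\end{proof}

\section{The general framework}\label{sec:general}

\subsection{Combinatorial conditions}

A \emph{network} is a finite constructed graph in which each cell is either tight or a single vertex with empty base. Vertices of the second kind are its \emph{inputs}.

\begin{context}\label{context}
Fix a system and a non-empty set of sorts, called \emph{basic}. Fix $\rho\geq2$ such that, in each rule $(P,X)$, every path with distinct ends in $P$ and non-empty interior in $X$ has length at least $\rho$. A set of vertices is \emph{spread} if their pairwise distances are at least $2\rho$. Throughout this section we assume the following.
\begin{enumerate}[(A)]
\item (Restriction) There is a polynomial $h$ such that any set of at most $m$ vertices of a partial geometry lies in a full set of size at most $h(m)$. A full subset $D$ of a constructed graph $B$ has a construction whose arrows are arrows of $B$, and in which each cell $X$ of $B$ with $X\cup P(X)\subseteq D$ is a cell with the same base.
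\item (Locality) There is $s<\omega$ with the following property. If $(P,X)$ is a step over a constructed graph $B$ and $F$ is a forbidden subgraph of $B+X$, then for each $v\in F\setminus X$ either $v\in\cl^s(P)$, or the step is tight and $v$ lies in a twin of it.
\item (Exchange) An isolated vertex of an open graph can be given a neighbour by a legal step. Moreover, the loose rules can be ordered so that the following holds. Let $A$ be open without isolated vertices, and let $A+X$ be a legal loose step other than the addition of an isolated basic vertex. Then $A+X\oleq B$ for some $B$ obtained from $A$ by finitely many legal steps, each of which is tight or uses an earlier rule.
\item (Reversibility) For each basic sort $\sigma$ there is a network $G_\sigma$ with a vertex $y$ of sort $\sigma$, its \emph{root}, such that $G_\sigma=\cl(y)$ and $\{y\}\oleq G_\sigma$. It has at least two inputs, and the sorts of its inputs are exactly the basic ones. Identifying its inputs and root with the members of a spread subset of a partial geometry always gives a partial geometry.
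\item (Rigidity) There is $d\geq1$ with the following property. Let $K$ be a network whose inputs have at least $d$ neighbours, and let $K=\cl(y)$. If $K$ is a subgraph of a constructed graph $B$, then $K$ lies in the closure of $y$ computed in $B$.
\end{enumerate}
\end{context}

In (D) the relation $\{y\}\oleq G_\sigma$ is witnessed by a second construction, so a derived element can also serve as a free generator. Condition (E) says that such a reversal becomes impossible once each input is used often enough.

\subsection{The theory $T^+$}

\begin{definition}\label{def:theory}
A graph is \emph{non-degenerate} if it has no isolated vertex and, for every finite set $S$ and every basic sort, it has a vertex of that sort at distance at least $\rho$ from $S$. The models of $T^+$ are the non-degenerate, complete, open partial geometries.
\end{definition}

\begin{lemma}\label{lem:absolute}\leavevmode
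\begin{enumerate}[(1)]
\item A partial geometry is open if and only if its finite full subsets are open. Hence $T^+$ is a recursively axiomatised first-order theory.
\item Algebraically closed subsets of an open graph $M$ are full and strong.
\item If $A\subseteq M\preccurlyeq N$ and $M$ is open, then $A\oleq M$ if and only if $A\oleq N$. Hence being strong depends only on the type of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One direction is (A). Conversely, construct each finite full $D\subseteq B$, and take the ultraproduct $B^*$ along an ultrafilter containing the sets $\{D: D\supseteq D_0\}$. Then $B^*$ is constructed and $B$ embeds in it. Each finite full $D_0\subseteq B$ is full in $B^*$ by \L o\'s's theorem. So $B$ is full in $B^*$, and (A) applies.

(2) Let $A$ be algebraically closed, and let $N\succcurlyeq M$ be sufficiently saturated and homogeneous. By (1), $N$ has a construction. The least full set containing a finite set is finite and invariant over it, so $A$ and $M$ are full in $N$. Choose a small, closed and full $C\supseteq A$. By P.~M.~Neumann's lemma, $C$ has a conjugate $C'$ over $A$ with $C\cap C'=A$. As $C'$ is full and strong, (A) gives $A\oleq C'\oleq N$. Restricting to $M$ gives $A\oleq M$.

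(3) By (2), $M$ is full and strong in $N$. Use (A) and transitivity.
\end{proof}

\begin{lemma}\label{lem:finite}
Every finite constructed graph $A$ is closed, with its given construction, in a countable constructed model of $T^+$ in which finite sets have finite closure.
\end{lemma}
\begin{proof}
Add countably many isolated vertices of each basic sort, give neighbours to all isolated vertices by (C), and take a free completion. The construction is well-founded, so closures of finite sets are finite.

Non-degeneracy follows from a general observation: \emph{disjoint closed sets are at distance at least $\rho$}. Indeed, a shortest path between them has non-empty interior, and the interior avoids both. Let $W$ be a top cell of the interior. A maximal subpath inside $W$ is flanked by two vertices of $P(W)$, so the path has length at least $\rho$.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:tight}
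Let $A$ be closed in a complete constructed graph $M$. Every legal tight step $(P,X)$ over $A$ has a twin $X'\subseteq M\setminus A$. The set $AX'$ is closed and isomorphic to $A+X$ over $A$.
\end{lemma}
\begin{proof}
Some forbidden subgraph of $M+X$ has a vertex outside $A+X$. This vertex is not in $\cl^s(P)\subseteq A$, so by (B) it lies in a twin $X'$. Since $A$ is closed, $X'$ is disjoint from $A$ and its neighbours in $A$ lie in $P$.
\end{proof}

Put $G^1_\sigma=G_\sigma$. Obtain $G^{\ell+1}_\sigma$ from $G^\ell_\sigma$ by identifying each input, say of sort $\tau$, with the root of a new copy of $G_\tau$. We call these networks \emph{trees} and their inputs \emph{leaves}. The tree $G_\sigma^\ell$ is the closure of its root. It has at least $2^{\ell-1}$ leaves of each basic sort, all at distance at least $\ell$ from the root. Let $G^\infty_\sigma=\bigcup_\ell G_\sigma^\ell$, with the construction in which all cells are tight.

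\begin{lemma}\label{lem:trees}\leavevmode
\begin{enumerate}[(1)]
\item Identifying the leaves of a tree, and possibly its root, with the members of a spread subset of a partial geometry gives a partial geometry.
\item The root $y$ of $G_\sigma^\infty$ satisfies $\{y\}\oleq G_\sigma^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ be spread in $B$. Attach a copy of some $G_\tau$ with inputs $S_1\subseteq S$ and with a new root $y$. This gives a partial geometry, by (D) applied to $B$ with an isolated vertex added. The set $(S\setminus S_1)\cup\{y\}$ is again spread, since a path from a member of $S\setminus S_1$ to another member begins with a path of $B$ between two members of $S$. Now attach the copies forming the tree one at a time, from the bottom.

(2) Give each copy of a $G_\tau$ the construction in which its root is closed. Take the cell $\{y\}$ together with all cells of these constructions other than the roots.
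\end{proof}

\begin{proposition}\label{prop:rich}
Let $A\oleq M\models T^+$ and $A\oleq B$. Then $B$ embeds over $A$ as a strong subset of some $N\succcurlyeq M$.
\end{proposition}
\begin{proof}
We first suppose that $B=A+X$ is a single step. Tight steps are covered by Lemma~\ref{lem:tight}.

\case{Case 1} $X$ is an isolated vertex of a basic sort $\sigma$.

Construct $M$ with $A$ closed, and pass to a sufficiently saturated elementary extension $(N,\to)$. For $i<(2^{\aleph_0})^+$ choose a tuple $\bar x_i$ with one vertex of each basic sort, at distance at least $\rho$ from $A\cup\bigcup_{j<i}\cl(\bar x_j)$. By the $\Delta$-system lemma, infinitely many of the countable sets $\cl(\bar x_i)$ have the same pairwise intersection $R$. Discard the first of them, and let $C$ be the union of $A$ and the others. This set is closed. By Lemma~\ref{lem:basic}(2), a path in $C$ between two different tuples passes through $AR$, so it has length at least $2\rho$. Thus $C$ has a subset which is spread in $C$ and has infinitely many vertices of each basic sort.

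By Lemmas~\ref{lem:trees}(1) and \ref{lem:tight}, each $G^\ell_\sigma$ therefore has an induced copy in $N\setminus A$ in which the arrows from the non-leaves are exactly those of the tree. By saturation, $G^\infty_\sigma$ has a closed copy in $N\setminus A$. Reconstruct this copy as in Lemma~\ref{lem:trees}(2). Then $A$ and $\{y\}$ are disjoint closed sets, as required.

\case{Case 2} $X$ is any other loose step.

We use induction along the order in (C). By (B), a forbidden subgraph of $M+X$ would lie in $A+X$, so the step is legal over $M$. By (C), $M+X\oleq B'$ for some $B'$ obtained from $M$ by finitely many steps already treated. So $B'$ is strong in some $N\succcurlyeq M$, and $A+X\oleq M+X\oleq B'\oleq N$.

\case{The general case} Construct $B$ with $A$ closed. It suffices to show that the following theory is consistent: the elementary diagram of $M$, the diagram of $B$, the axioms saying that $\to$ is a construction, and for each $x\in B$ the sentence saying that the arrows from $x$ are exactly those of $B$.

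A finite part mentions only a finite $S\subseteq B$. Take a finite full $D\supseteq\cl^1(S)$ in $B$, constructed as in (A). Then $A\cap D$ is closed in $D$. The cells of $D\setminus A$, suitably ordered, form a finite sequence of steps starting from $A$. They are legal because their result $B_0$ is a subgraph of $B$. By the previous cases $B_0$ is strong in some $N\succcurlyeq M$, and by Lemma~\ref{lem:basic}(1) its construction extends to $N$. This satisfies the finite part.
\end{proof}

\begin{theorem}\label{thm:complete}
Every isomorphism between strong subsets of models of $T^+$ is elementary. Hence $T^+$ is complete, and for models $M\subseteq N$ we have $M\preccurlyeq N$ if and only if $M\oleq N$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:absolute}(3) we may assume that the two models are $\kappa$-saturated, where $\kappa$ is uncountable and exceeds the size of the subsets. Let $f\colon A\to A'$ be an isomorphism between strong subsets of size less than $\kappa$, and let $a$ be a vertex of the first model. Choose a construction with $A$ closed. By Proposition~\ref{prop:rich}, saturation and Lemma~\ref{lem:absolute}(3), $f$ extends to an isomorphism of $A\cup\cl(a)$ onto a strong subset of the second model. So these isomorphisms form a back-and-forth system, and it contains the empty map.
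\end{proof}

From now on $\M$ is the monster model of $T^+$. If $A\oleq\M$ and $A\oleq B$ with $B$ small, then $B$ embeds strongly in $\M$ over $A$.

\subsection{Stability and forking independence}

If $B\cap C=A$, we write $B\otimes_AC$ for the union of the graphs $B$ and $C$, with no further edges.

\begin{theorem}\label{thm:forking}
The theory $T^+$ is stable. Let $A\subseteq B,C$ be algebraically closed in $\M$. Then $B$ and $C$ are independent over $A$ if and only if $B\cap C=A$ and $BC=B\otimes_AC\oleq\M$.
\end{theorem}
\begin{proof}
Let $M\preccurlyeq\M$, and construct $\M$ with $M$ closed. By Theorem~\ref{thm:complete} and Lemma~\ref{lem:basic}(2), the type of $a$ over $M$ is determined by the countable set $M\cap\cl(a)$ and the isomorphism type of $(\cl(a),a)$ over it. So there are at most $|M|^{\aleph_0}$ types over $M$, and $T^+$ is stable.

By Lemma~\ref{lem:absolute}(2) and (A), $A$ is strong in $\M$, $B$ and $C$. It is also complete. Otherwise a tight step would be realised outside $A$, and it would have infinitely many disjoint conjugates over $A$.

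We claim that, for copies of $B$ and $C$ which are disjoint over $A$, the graph $B\otimes_AC$ is a partial geometry. Suppose that $F$ is a forbidden subgraph. Construct $B$ and $C$ with $A$ closed and with the same cells on $A$. Choose a finite full $D\subseteq B$ containing $F\cap B$. Add the cells of $D\setminus A$ one by one to $A$ and to $C$, obtaining graphs $A_i\subseteq C_i$. Let $(P,X)$ be the first step which is illegal over $C_i$. It is legal over $A_i$, so a forbidden subgraph of $C_i+X$ has a vertex in $C\setminus A$. This vertex is outside $\cl(P)\subseteq A_i$. By (B) the step is tight and has a twin in $C$, whence $P\subseteq C\cap A_i=A$. This contradicts the completeness of $A$.

Both factors are strong in $B\otimes_AC$. So the type of $B$ over $A$ has an extension to $C$ whose realisations satisfy the stated condition, and by Theorem~\ref{thm:complete} it has only one. If $A\subseteq C'\subseteq C$ is algebraically closed, then $B\otimes_AC'\oleq B\otimes_AC$. These extensions therefore fit together into an $A$-invariant global type. In a stable theory such a type is the unique non-forking global extension of its restriction to $A$.
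\end{proof}

\subsection{Pairing and failure of superstability}

We first build a network to which (E) applies and which can be attached anywhere.

\begin{lemma}\label{lem:K}
For each basic sort $\sigma$ there is a network $K_\sigma=\cl(y)$, with root $y$ of sort $\sigma$, such that:
\begin{enumerate}[(1)]
\item all inputs have at least $d$ neighbours;
\item there are $15$ inputs of sort $\sigma$, called \emph{ports}, whose neighbourhoods are disjoint and have the same size $e$, and no two of which lie in a common base;
\item identifying the ports with arbitrary vertices of sort $\sigma$ of a partial geometry, with repetitions allowed, gives a partial geometry;
\item so does identifying $y$ with a vertex of sort $\sigma$ of a partial geometry.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be basic, and let $G_\tau^{2\rho}$ have $q$ leaves. The free product of $q$ cyclic groups $Z_1,\dots,Z_q$ of order $d+1$ is residually finite. So it has a finite quotient $Q$ in which no non-empty reduced word of length at most $2\rho$ vanishes. For each $i$, regard the cosets $gZ_i$ in $Q$ as vertices of the sort of the $i$-th leaf. For each $g\in Q$ attach a copy of $G^{2\rho}_\tau$ with leaves $gZ_1,\dots,gZ_q$. A \emph{piece} is this graph, or this graph with one tree omitted. In a piece, each coset is a leaf of at least $d$ trees.

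The leaves of any one tree are spread in the union of the other trees. Indeed, a path of length less than $2\rho$ between two leaves of the tree of $g$ would pass successively through trees $g_1,\dots,g_l$ with $l<2\rho$. Then $(g^{-1}g_1)(g_1^{-1}g_2)\cdots(g_l^{-1}g)$ would be a vanishing reduced word of length $l+1$.

Every large integer has the form $\alpha|Q|+\beta(|Q|-1)$ with $\alpha\geq15$ and $\beta\geq0$. So for large $\ell$ there is a disjoint union of pieces whose roots correspond, sort by sort, to the leaves of $G^\ell_\sigma$, and which includes $15$ isomorphic pieces. Attach $G_\sigma^\ell$ along these roots to get $K_\sigma$. As ports take the $15$ copies of one input of sort $\sigma$. Then (1) and (2) hold.

For (3), add the other inputs as isolated vertices and attach the trees one at a time. Each piece meets the rest of the graph in at most one vertex, so the leaves of each of its trees are spread when that tree is attached. The roots are then spread, since each is at distance at least $2\rho$ from its own leaves. Thus Lemma~\ref{lem:trees}(1) applies at every stage, including the attachment of $G_\sigma^\ell$. The same argument gives (4).
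\end{proof}

A single copy of $K_\sigma$ need not determine its ports, since other copies may overlap it. We avoid this difficulty by comparing two conjugate copies.

\begin{theorem}\label{thm:pairing}
Let $V$ be the set of vertices of a basic sort $\sigma$. There is a surjection $V^2\to V^4$ definable without parameters. Consequently $T^+$ is not superstable.
\end{theorem}
\begin{proof}
Consider the edge-preserving maps $K_\sigma\to\M$ which identify no two vertices except possibly ports. For $z\in V$, let $U(z)$ be the union of the images of those maps which send the root to $z$. The relation $x\in U(z)$ is definable. Identifying ports leaves a network to which (E) applies. Hence
\begin{equation}\label{eq:U}
z\in C\oleq\M\quad\Longrightarrow\quad U(z)\subseteq C.
\end{equation}

Let $a_0,\dots,a_3\in V$, and let $B$ be a small strong set containing them. Attach two copies $Z,Z'$ of $K_\sigma$ to $B$ in the same way, sending $2^i$ ports to $a_i$. The result is open, and $B$, $BZ$ and $BZ'$ are strong in it. Embed it strongly in $\M$ over $B$, and let $z,z'$ be the two roots.

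By \eqref{eq:U} we have $Z\subseteq U(z)\subseteq BZ$ and $Z'\subseteq U(z')\subseteq BZ'$. By Theorem~\ref{thm:complete}, $z$ and $z'$ have the same type over $B$, so $U(z)\cap B=U(z')\cap B$. Therefore
\[U(z)\setminus U(z')=Z\setminus B,\qquad \{a_0,\dots,a_3\}\subseteq U(z)\cap U(z')\subseteq B.\]
It follows that a vertex $x\in U(z)\cap U(z')$ has exactly $e\mu$ neighbours in $U(z)\setminus U(z')$, where $\mu=\sum\{2^i: a_i=x\}\leq15$. So $a_i$ is the unique such $x$ for which the $i$-th binary digit of $\mu$ is $1$. This description defines a partial map of $V^2$ onto $V^4$. Where it is undefined, give it the value $(z,z,z,z)$.

Put $E=V^2$, and let $(f,g)\colon E\to E^2$ be the surjection. For any sequence $(b_i)_{i<\omega}$ in $E$, the set of formulas $\{f(g^i(x))=b_i: i<\omega\}$ is consistent. So for every infinite $\kappa$ there are $\kappa^{\aleph_0}$ types over some set of size $\kappa$.
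\end{proof}

\subsection{Non-existence of isolated types}

The descending construction in the next proof is similar to the one used for non-superstability in \cite[\S3.6]{PQ}.

\begin{theorem}\label{thm:isolated}
The theory $T^+$ has two countable models which realise no common type. Moreover, it is not model complete.
\end{theorem}
\begin{proof}
Let $H_0$ consist of $\aleph_0$ isolated vertices of each basic sort, regarded as inputs. Obtain $H_{j+1}$ by identifying each input of $H_j$ with the root of a new copy of the appropriate $K_\sigma$. By Lemma~\ref{lem:K}(4), $H=\bigcup_jH_j$ is a partial geometry, and it has a construction with only tight cells. Let $M$ be a free completion of $H$.

A tight cell has non-empty base, because forbidden graphs are connected. So $M$ has no isolated vertices, and every vertex has infinite closure. The closure of a finite set meets only finitely many components of $H$, and the other components are closed. By the observation in the proof of Lemma~\ref{lem:finite}, $M\models T^+$. Assume that $M\preccurlyeq\M$.

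Let $a\in M$. For large $j$, the set $\cl(a)\setminus(H\setminus H_j)$ is a network which is the closure of $a$ and whose inputs have at least $d$ neighbours. By (E), every strong subset of $\M$ containing $a$ contains all these networks, and so is infinite. On the other hand, each vertex of a model given by Lemma~\ref{lem:finite} lies in a finite strong set. By Lemma~\ref{lem:absolute}(3), the two models realise no common $1$-type.

Now suppose that ``$U(z)=\emptyset$'' is equivalent to an existential formula $\varphi(z)$. Apply Lemma~\ref{lem:finite} to a single vertex $v$ of sort $\sigma$. By \eqref{eq:U} we have $U(v)=\emptyset$, so $\varphi(v)$ is witnessed in a finite closed set $B\ni v$. Attach $K_\sigma$ to $B$ with root $v$. The result is open, as the cells of $K_\sigma$ and of $B\setminus\{v\}$ show, so it embeds in $\M$. The image of $v$ satisfies $\varphi$ and has non-empty $U$, a contradiction.
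\end{proof}

\subsection{The upper bound}

For tuples in constructed graphs, write $(A,\bar a)\approx_r(A',\bar a')$ if there is a graph isomorphism $\cl^r(\bar a)\to\cl^r(\bar a')$ which sends $\bar a$ to $\bar a'$ and preserves and reflects arrows. Let $\beta\geq2$ bound the size of the rules. Given $n$, put
\[N(r)=h(n\beta^{r+1}),\qquad R(r)=r+(N(r)+1)(s+2N(r)+1).\]

\begin{lemma}\label{lem:forth}
Let $B$ and $A'$ be finite constructed graphs with $(B,\bar a)\approx_{R(r)}(A',\bar a')$, and let $\bar b$ be a tuple in $B$ of length at most $n$. Then there is a graph $B'$, obtained from $A'$ by legal steps adding at most $N(r)$ vertices, and a tuple $\bar b'$ in $B'$, such that $(B,\bar a\bar b)\approx_r(B',\bar a'\bar b')$.
\end{lemma}
\begin{proof}
Let $f$ be the given isomorphism, and put $C_j=\cl^j(\bar a)$ and $w=s+2N(r)+1$. Take a full $D\supseteq\cl^{r+1}(\bar b)$ of size at most $N(r)$, constructed as in (A). By the pigeonhole principle there is $j\geq r$ with $j+w\leq R(r)$ and $D\cap C_{j+w}=D\cap C_j$. Then $D_0=D\cap C_j$ is closed in $D$. List the other cells of $D$ as $X_1,\dots,X_t$, so that the base $P_i$ of $X_i$ lies in $D_{i-1}=D_0X_1\cdots X_{i-1}$. Put $m_i=j+w-2i$, so that $m_i>j+s$.

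We build $A'=B'_0\subseteq\dots\subseteq B'_t$ and extend $f{\upharpoonright}C_{j+w}$ to a map $g$ on $C_{j+w}D$. After stage $i$ we require the following.
\begin{enumerate}[(i)]
\item $g(X_1),\dots,g(X_i)$ are distinct cells of $B'_i$, disjoint from $f(C_{m_i})$.
\item For $l\leq i$, the cell $g(X_l)$ has base $g(P_l)$, and $g$ is an isomorphism on $P_lX_l$.
\end{enumerate}

At stage $i$ put $Y=C_{m_i+1}D_{i-1}$. By (i) for $i-1$, the map $g$ is injective on $Y$, and $g(Y)\cap f(C_{m_i+2})=f(C_{m_i+1})$. An arrow inside $g(Y)$ therefore lies either within $f(C_{m_i+1})$ or within some $g(P_lX_l)$. So every edge inside $g(Y)$ is the image of an edge of $B$. Conversely, every edge of $D_{i-1}$ lies within $D_0$ or within some $P_lX_l$, and so is preserved. Hence $g$ is an isomorphism on $P_i$, and the rule $(P_i,X_i)$ gives a step $(g(P_i),X)$ over $B'_{i-1}$.

If this step is legal, perform it and let $g(X_i)=X$. Otherwise let $F$ be a forbidden subgraph of $B'_{i-1}+X$. Since $X_i$ is disjoint from $Y$, the graph $g(Y)+X$ is isomorphic to a subgraph of $B$. So $F$ has a vertex outside it. As $\cl^s(g(P_i))\subseteq g(C_{j+s}D_{i-1})\subseteq g(Y)$, condition (B) gives a twin $X'\not\subseteq g(Y)$. This twin is none of the earlier cells $g(X_l)$. It is disjoint from $f(C_{m_i})$, because a cell meeting that set lies in $f(C_{m_i+1})$. Put $B'_i=B'_{i-1}$ and $g(X_i)=X'$.

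Finally, let $B'=B'_t$ and $\bar b'=g(\bar b)$. The map $g$ is injective on $C_{j+1}D$. For each $x\in\cl^r(\bar a\bar b)$ it maps $\cl^1(x)$ isomorphically onto $\cl^1(g(x))$. For $x\in C_j$ this is a property of $f$. Otherwise $\cl^1(x)\subseteq D$, so by (A) the cell of $x$ in $B$ is some $X_i$, with base $P_i$, and (ii) applies. Since every edge carries an arrow, $g$ witnesses $\approx_r$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a polynomial $p$ such that membership in $T^+$ of prenex sentences of length $n$ with $k\geq1$ quantifier blocks is decidable in time $\exp_k(p(n))$. Hence $T^+$ is decidable in time $\tow(O(n))$.
\end{theorem}
\begin{proof}
For a finite open graph $A$, write $A\Vdash\varphi(\bar a)$ if $\varphi(\bar a)$ holds when $A$ is strongly embedded in $\M$. By Theorem~\ref{thm:complete} this does not depend on the embedding. Put $r_0=0$ and $r_{k+1}=R(r_k)$. For prenex formulas $\psi$ with $k$ blocks, we prove the following by induction on $k$. All blocks, including $\bar y$, have length at most $n$.
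\begin{enumerate}[(i)]
\item If $(A,\bar a)\approx_{r_k}(A',\bar a')$, then $A\Vdash\psi(\bar a)$ if and only if $A'\Vdash\psi(\bar a')$.
\item If $(A,\bar a)\approx_{r_{k+1}}(A',\bar a')$ and $A\Vdash\exists\bar y\,\psi(\bar a,\bar y)$, then $B'\Vdash\psi(\bar a',\bar b')$ for some $\bar b'$ and some $B'$ with $A'\oleq B'$ and $|B'\setminus A'|\leq r_{k+1}$.
\end{enumerate}

Claim (i) is clear for $k=0$. Assume it for $k$. In (ii), choose a witness $\bar b$ in a model given by Lemma~\ref{lem:finite} for $A$, and put $B=A\cup\cl(\bar b)$. Then $B\Vdash\psi(\bar a,\bar b)$, and Lemma~\ref{lem:forth} together with (i) gives (ii). The conclusion of (ii) implies $A'\Vdash\exists\bar y\,\psi(\bar a',\bar y)$. By symmetry and negation, (i) follows for $k+1$.

Taking $A'=A$ in (ii), we can evaluate a quantifier block by running through all strong extensions of $A$ of the stated size and all tuples in them. Starting from $\emptyset$, a sentence with $k$ blocks involves only graphs of size at most $kr_k$. These and their constructions can be enumerated, so the total time is exponential in a polynomial in $r_k$. Now $n\leq r_1\leq n^{O(1)}$ and $r_{i+1}\leq2^{O(r_i)}$ for $i\geq1$, which gives the bound. An arbitrary sentence of length $n$ has a prenex form with at most $n$ blocks.
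\end{proof}

\subsection{The lower bound}

We use the standard description of computations from the proof of Trakhtenbrot's theorem.

\begin{fact}\label{fact:TM}
Fix a deterministic one-tape Turing machine which always halts. From an input $w$ one can compute in polynomial time an $\exists^*\forall^*\exists^*$-sentence $\theta_w$, in a fixed language of unary and binary relations, such that:
\begin{enumerate}[(1)]
\item relation symbols other than equality occur boundedly often in $\theta_w$;
\item if $w$ is rejected, then $\theta_w$ has no model;
\item if $w$ is accepted within $t\geq|w|$ steps, then every infinite set carries a model of $\theta_w$ in which each relation has at most $(t+1)^2$ tuples.
\end{enumerate}
\end{fact}

The sentence describes an accepting computation table, with no rejecting state, indexed by a discretely ordered subset of the universe. For (1), name the first $|w|$ positions by existential variables, and list in a single universal clause all the tuples of them which are to satisfy a given relation.

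\begin{theorem}\label{thm:lower}
There is $c$ such that $T^+_{k+c}$ is $k$-\textsc{ExpTime}-hard for all $k\geq1$, and $T^+$ is not decidable in time $\tow(\lfloor n/c\rfloor)$. Moreover, $T^+$ is \textsc{Tower}-hard.
\end{theorem}
\begin{proof}
By iterating Theorem~\ref{thm:pairing} we get a definable surjection $(\mathsf l,\mathsf r,\mathsf s,\mathsf t,\mathsf c)\colon E\to E^5$, where $E=V^2$. Say that $x$ is \emph{within depth $t$ of $u$} if it is obtained from $u$ by at most $t$ applications of $\mathsf l$ and $\mathsf r$. Choose distinct $e_0,e_1,\ldots\in E$ with $\mathsf l(e_{i+1})=e_i$. Fix $m$ and put $t_k=\exp_k(m)$.

We define formulas $R_k(u,x)$, with parameters, saying that $x$ is within depth $t_k$ of $u$. For $R_0$, write out a path using $m$ existential quantifiers. Let $\gamma(v)$ be the following condition. If $\mathsf c(v)=e_0$, then $\mathsf t(v)$ is within depth $1$ of $\mathsf s(v)$. Otherwise,
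\[\mathsf{cl}(v)=\mathsf{cr}(v)=\mathsf{lc}(v),\qquad \mathsf{sl}(v)=\mathsf s(v),\qquad \mathsf{tl}(v)=\mathsf{sr}(v),\qquad \mathsf{tr}(v)=\mathsf t(v),\]
where juxtaposition denotes composition. Thus $v$ splits a path from $\mathsf s(v)$ to $\mathsf t(v)$ into two halves, as in Savitch's theorem, and $\mathsf c(v)$ is a counter. Let $R_{k+1}(u,x)$ be
\[\exists z\,\bigl[\mathsf s(z)=u\wedge\mathsf t(z)=x\wedge\mathsf c(z)=e_{t_k}\wedge\forall v\,(R_k(z,v)\rightarrow\gamma(v))\bigr].\]

Suppose that $z$ is a witness. An element $v$ reached from $z$ in $i\leq t_k$ moves has counter $e_{t_k-i}$. By downward induction on $i$, $\mathsf t(v)$ is within depth $2^{t_k-i}$ of $\mathsf s(v)$. So $x$ is within depth $t_{k+1}$ of $u$. Conversely, pad a path from $u$ to $x$ to length $2^{t_k}$ by repetitions. Surjectivity lets us build the corresponding binary tree of depth $t_k$ from the leaves up, and its root is a witness.

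The formula $R_k$ occurs once in $R_{k+1}$, negatively and under a universal quantifier. So $R_k$ is $\Sigma_{k+c_0}$ for a constant $c_0$. The parameters $e_{t_i}$ can be stored in a single list $q$: the formula $R_{k+1}$ uses $\mathsf l(q)$ and passes $\mathsf r(q)$ to $R_k$. Reusing variables, $R_k$ then has length $O(k)+m^{O(1)}$.

By surjectivity again, every binary relation on $E$ with at most $2^{t_k}$ pairs has the form
\[\{(\mathsf s(v),\mathsf t(v)): R_k(z,v)\wedge\mathsf c(v)=e_0\}\]
for some $z$, and similarly for unary relations. Substitute these definitions in $\theta_w$ and quantify all parameters existentially. The resulting sentence $\psi$ has length $O(k)+(m+|w|)^{O(1)}$, and it has a prenex form with $k+c$ blocks, where $c$ does not depend on the machine. If $w$ is rejected, then $\psi$ is false in $\M$. If $m\geq|w|+6$ and $w$ is accepted within $t_k$ steps, then $\psi$ is true, since $(t_k+1)^2\leq2^{t_k}$.

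Taking $k$ fixed and $m$ polynomial in $|w|$ gives $k$-\textsc{ExpTime}-hardness. Taking $k$ elementary in $|w|$ gives \textsc{Tower}-hardness. Finally, by the time hierarchy theorem, some problem is decidable in time $\tow(2^{|w|})$ but not in time polynomial in $\tow(2^{|w|-1})$. For $k=2^{|w|}$ and $m=|w|+6$, the sentence $\psi$ has length at most $Ck$ for a constant $C$. So $T^+$ is not decidable in time $\tow(\lfloor n/2C\rfloor)$.
\end{proof}

\section{Applications}\label{sec:app}

We now give a system for each class of the Main Theorem, verify Context~\ref{context}, and identify the models of $T^+$. The Main Theorem then follows from Theorems~\ref{thm:complete}, \ref{thm:forking}, \ref{thm:pairing}, \ref{thm:isolated}, \ref{thm:upper} and \ref{thm:lower}.

Parallelism and tangency classes are represented by vertices of additional sorts. These are imaginary sorts of the original geometry, and Theorem~\ref{thm:forking} is to be read with them included. In the graph, parallelism and tangency have both existential and universal definitions. So translating from the original language preserves existential formulas and the number of quantifier blocks. Hence all other assertions hold in the original language too.

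\begin{remark}
In the classes (1)--(5) we recover the usual notion of openness. There, deleting a cell which can come last from a full set leaves a full set. So by Lemma~\ref{lem:absolute}(1) and induction, a partial geometry is open exactly when each non-empty finite full subset has such a cell. In (1)--(3) these cells are the hyperfree elements and tuples of \cite{PQ}. In (4) and (5), a configuration without hyperfree elements corresponds to a full set without a last cell, by adding the parallelism and tangency classes which have two members in it. A point at which two circles of the configuration touch is not counted as hyperfree. In all classes the tight steps are the steps of the classical free completion.
\end{remark}

Apart from the polygons, all our systems have the following form. Each rule adds one vertex, and the forbidden graphs are complete bipartite. Each sort has a \emph{capacity}, which bounds the number of neighbours of a new vertex and is attained exactly in the tight rules. We take $\rho=2$. Unless we say otherwise, the new vertex is adjacent to its whole base and there are no patterns. Condition (A) then holds by intersecting bases with $D$.

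\begin{lemma}\label{lem:cap}
Consider a system of this form.
\begin{enumerate}[(1)]
\item Condition (B) follows from:
\begin{enumerate}
\item[$(*)$] if a step $(P,\{x\})$ creates a forbidden subgraph, and a vertex $u\notin P\cup\{x\}$ on the side of $x$ has the whole opposite side in its base, then the step is tight and $\{u\}$ is a twin.
\end{enumerate}
\item The last clause of (D) holds if no edge of $G_\sigma$ can belong to a forbidden star centred at an input or at the root.
\item Condition (E) holds if, in every construction, each vertex which lies in a base lies in the base of one of its neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The side opposite to $x$ lies in $P$. A vertex $u\neq x$ on the side of $x$ is adjacent to all of it. So $u$ either lies in $\cl^1(P)$ or has that whole side in its base.

(2) A new forbidden subgraph would use edges from both graphs, and it is not a star. So it would contain a $4$-cycle using edges from both. This cycle would include a path of length at most $3$ in the given partial geometry between two members of the spread set.

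(3) Let $d$ exceed all capacities. Every vertex $v\neq y$ of $K$ has more neighbours in $K$ than its capacity. So in $B$ it lies in the base of a vertex of $K$. Repeating this, we reach $y$ by acyclicity.
\end{proof}

The hypothesis of (3) is automatic when new vertices are adjacent to their whole base.

\subsection{$(k,n)$-Steiner systems}

We forbid a block with $n+1$ points, and two blocks with $k$ common points. The rules add a point on at most one block, or a block through at most $k$ points. In $(*)$, the vertices $x$ and $u$ are two points on one block or two blocks through $k$ points, so $(*)$ holds.

Points are basic. For (C), a block through $j<k$ given points is obtained by adding $k-j$ isolated points and joining all $k$. In the other order, we add the block first and then put the new points on it. For (D), take $k$ inputs, the block through them, and a further point $y$ on it. This graph can also be built starting from $y$. The forbidden star is centred at a block.

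The complete partial geometries are the Steiner systems. If there are at least two blocks, then every vertex has more neighbours than its capacity, so an open system is infinite. It is then non-degenerate, since blocks are finite.

\subsection{Generalised $n$-gons}

We forbid the point-line cycles of length less than $2n$. Following \cite{AT}, the rules add an isolated vertex, a vertex with one neighbour, or an \emph{arc}. An arc consists of the $n-2$ interior vertices of a new path between two non-adjacent vertices. Only arcs are tight. There are no patterns, and $\rho=n-1$. Both sorts are basic if $n$ is even, and only points if $n$ is odd.

\case{Condition (A)} If an arc or its base loses a vertex, the remaining parts of the arc can be built by loose steps, starting from the surviving ends.

\case{Condition (B)} Only an arc can create a cycle. In that case $Q=F\setminus X$ is a path of length at most $n-1$ between the two vertices of $P$. Let $Y\subseteq\cl^n(P)$ be the set of vertices reachable from $P$ by arrows within $Q$. Suppose that $Y\neq Q$, and let $W$ be a top cell of $Q\setminus Y$. It is disjoint from $Y$. A maximal subpath of $Q$ inside $W$ is flanked by two vertices of $P(W)$. So $W$ is an arc and $Q$ traverses all of it. Comparing lengths, $W$ is a twin.

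\case{Condition (C)} For odd $n$, an isolated line is found on an arc between two isolated points. A new neighbour of $a$ is found on an arc from $a$ to a new isolated vertex. In both cases the rest of the path can be built from the required vertex by loose steps.

\case{Condition (D)} For $n\geq4$, take an arc between two inputs and let $y$ be a vertex of sort $\sigma$ on it. For $n=3$, take two lines, each through two inputs, and let $y$ be their intersection. These graphs have no cycles, so they can be built from $y$. A cycle created by the gluing is even and longer than $2\rho=2n-2$, so it is allowed.

\case{Condition (E)} Take $d=3$. Suppose that some vertices of $K$ lie outside the closure of $y$ in $B$, and let $W$ be a top cell of these in $B$. Every neighbour in $K$ of a vertex of $W\cap K$ lies in $W\cup P(W)$. All vertices of $K$ have degree at least $2$ in $K$. So $W$ is an arc contained in $K$, and its vertices have degree exactly $2$ in $K$. None of them is an input or lies in a base of $K$, as it would then have degree at least $3$. So $W$ lies within one cell of $K$, and hence equals it. This cell meets no base of $K$ and does not contain $y$, contradicting $K=\cl(y)$.

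\smallskip
The models of $T^+$ are the open generalised $n$-gons with all valencies infinite. Indeed, completeness and the absence of isolated vertices bound the diameter by $n$, and Proposition~\ref{prop:rich} gives infinite valencies. Conversely, let $S$ be a finite subset of such a polygon. From any vertex we can move to a neighbour which is farther from every member of $S$ at distance less than $n$. After $n$ or more such moves all distances to $S$ are at least $n-1$, and the sorts alternate.

\subsection{$k$-nets}

There is a sort of points and there are $k$ sorts of lines. We forbid a point on two lines of the same sort, and two points on two common lines. The rules add a line through at most one point, or a point on at most two lines of different sorts. In $(*)$, the vertices $x$ and $u$ are lines of the same sort through one point, or points on the same two lines.

The lines of sorts $1$ and $2$ are basic. For (C), a point on fewer than two given lines is obtained by intersecting with new isolated basic lines. An isolated line of another sort is then drawn through a new isolated point. The auxiliary vertices can equally be added afterwards.

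For (D), intersect two inputs of sorts $1$ and $2$, and draw the line of sort $3$ through that point. Intersect it with a third input of sort $3-\sigma$, and let $y$ be the line of sort $\sigma$ through the new point. This graph has no cycles and can be built from $y$. The forbidden stars are centred at points.

The complete partial geometries are the nets. In a net with at least two points, every vertex has more neighbours than its capacity. So an open one is infinite. It then has infinitely many lines of each sort, and is non-degenerate.

\subsection{Affine planes}

The sorts are points, lines and directions. We forbid all $4$-cycles, and a line with two directions. The rules add a point on at most two lines, a direction on at most one line, or a line with at most two neighbours which are not both directions. In $(*)$, the vertices $x$ and $u$ are directions of one line, points on two lines, or lines with the same two neighbours.

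Points are basic. For (C), a line with fewer than two neighbours is obtained with the help of isolated points. A point on one line is then obtained by intersecting with an isolated line, and an isolated direction is obtained as the direction of an isolated line. Again the auxiliary vertices can be added afterwards. For (D), use the network given above for $n=3$.

An affine plane with its directions is a complete partial geometry, and every model of $T^+$ arises in this way. In an affine plane every vertex has more neighbours than its capacity. So an open one is infinite, and hence is not covered by finitely many points and lines.

\subsection{M\"obius, Laguerre and Minkowski planes}

A \emph{Benz plane} consists of points, non-empty sets of points called circles, and zero, one or two partitions of the points into \emph{generators}. It is called a M\"obius, Laguerre or Minkowski plane accordingly. Two points are \emph{parallel} if they are equal or lie on a common generator. The axioms are as follows.
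\begin{enumerate}[(i)]
\item A generator meets each circle, and each generator of the other partition, in exactly one point.
\item Three pairwise non-parallel points lie on a unique circle.
\item If $p$ lies on a circle $c$, and $q\notin c$ is not parallel to $p$, then a unique circle through $q$ meets $c$ exactly in $p$.
\item Some circle has at least three points and does not contain all points.
\end{enumerate}

We use some standard consequences of the fact that the derived structure at a point is an affine plane (see \cite{del}). Tangency at a point is an equivalence relation, and its classes, which we call \emph{pencils}, contain at least two circles. Every circle has at least three points and every generator at least two. An infinite Benz plane has infinitely many circles, all of them infinite.

The graph of a Benz plane has sorts for points, circles, pencils and each kind of generator. Adjacency is incidence, where a pencil is incident with its point and its circles.

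\begin{definition}\label{def:benz}
The forbidden graphs are:
\begin{enumerate}[(F1)]
\item two circles with three common neighbours;
\item a pencil with two points, and two pencils with a common point and a common circle;
\item a point on two generators of the same sort, and two points with two common neighbours one of which is a generator.
\end{enumerate}
The rules of the \emph{ordinary system} add:
\begin{enumerate}[(R1)]
\item a circle, whose base is either at most three points, or a pencil, its point and at most one further point;
\item a pencil, whose base is a point, or a point and a circle through it;
\item a generator, whose base is at most one point;
\item a point, whose base is at most two circles or generators, of different sorts;
\item a point on two circles, whose base is these circles together with another point on both, called the \emph{auxiliary point}.
\end{enumerate}
A set is full if it contains the point of each of its pencils and if, together with two circles and one common point, it contains their other common point. The \emph{projective system} is obtained by omitting the auxiliary point from (R5) and the second requirement from fullness. Openness in class (6) refers to the ordinary system, and in class (5) to the projective one.
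\end{definition}

\begin{remark}
Take five circles through a point $p$, together with their ten second intersections. This graph is open in the ordinary system. After deleting $p$ no vertex can come last. So openness is not hereditary, and this is why (A) is stated only for full sets.
\end{remark}

\begin{proposition}\label{prop:benz}
Both systems satisfy Context~\ref{context}, with points as the basic sort. In each case the models of $T^+$ are the open Benz planes, required to be projective in the projective system.
\end{proposition}
\begin{proof}
Circles, pencils, generators and points have capacities $3,2,1,2$. By (R1) and (R2), each pencil of an open graph has a point, and this point lies on all circles of the pencil.

\case{Condition (A)} To make a set full we add only points: at most one for each pencil and two for each pair of circles. To restrict a construction to a full set, intersect the bases with it, and drop the auxiliary point if one of the two circles is lost.

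\case{Condition (B)} We check $(*)$. In (F1), suppose first that $x$ and $u$ are circles. Then they have the same base of size three. Otherwise both have two circles in their base, so both come from (R5). In the ordinary system, $u$ and the auxiliary point $p$ of $x$ are then the only common neighbours of the two circles before the step. So $p$ is also the auxiliary point of $u$.

In (F2), no point has a pencil in its base and no base contains two pencils. So $x$ and $u$ are pencils based on the same point and circle. In (F3), no generator has two points in its base. So $x$ and $u$ are generators of the same sort based on one point, or points with the same base of size two.

\case{Condition (C)} An isolated point can be given a circle, and an isolated circle or generator can be given a point. Order the loose rules with the isolated point first, then those in (R1), and then the others. They are obtained as follows.
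\begin{itemize}
\item A circle with a base of size less than three: enlarge the base by isolated points.
\item A pencil at $p$: add a circle through $p$ and take its pencil at $p$.
\item An isolated generator: take the generator of an isolated point.
\item A point on a generator: intersect the generator with an isolated circle.
\item A point $q$ on a circle $c$: since $c$ is not isolated, it has a point $p$. Add a circle $c'$ through $p$, and let $q$ be the second intersection of $c$ and $c'$.
\end{itemize}
In each case the required vertex can be added first and the other new vertices after it. In the last case, $c'$ then has base $\{p,q\}$.

\case{Condition (D)} Take inputs $x_1,\dots,x_5$, circles through $x_1x_2x_3$ and $x_1x_4x_5$, and their second intersection $y$. Starting from $y$, we can add the two circles, then $x_1$ by (R5), and then the other points. This network has no pencils or generators, so Lemma~\ref{lem:cap}(2) applies.

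\case{Condition (E)} Let $p$ be the auxiliary point of $q$. If both circles were in the base of $p$, then $q$ would be the auxiliary point of $p$, contradicting acyclicity. So $p$ lies in the base of one of the circles, and Lemma~\ref{lem:cap}(3) applies.

\case{The models} The graph of a Benz plane is complete for the ordinary system. It is complete for the projective system exactly when any two circles meet. Conversely, in a complete open graph each circle has a unique pencil at each of its points. Two distinct circles through $p$ have the same pencil at $p$ exactly when they have no second common point. So (i)--(iii) hold. If the graph is non-degenerate, then circles are non-empty and (iv) holds.

It remains to see that an open Benz plane is non-degenerate. It cannot be finite, since no vertex could come last: every point has a pencil, and every other vertex has more neighbours than its capacity. So, given a finite set $S$, there is an infinite circle outside $S$. Only finitely many of its points lie in $S$ or are adjacent to a member of $S$.
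\end{proof}

For $4\leq r\leq\omega$, an ordinary free completion $F_r$ of $r$ isolated points has no empty circles and satisfies (iv). So it is an open Benz plane. Thus, for each of the three kinds, the planes $F_r$ are elementarily equivalent, and by Theorem~\ref{thm:complete} they form an elementary chain under the natural inclusions. We end by showing that openness in class (6) cannot be weakened.

\begin{proposition}\label{prop:sharp}
Fix one of the three kinds of Benz planes.
\begin{enumerate}[(1)]
\item Every non-empty graph $\Gamma$ is definable with parameters in a non-projective Benz plane which is open in the projective system.
\item Let $A$ be finite and open in the projective system, and suppose that an ordinary free completion $M$ of $A$ is a Benz plane. Then $M\equiv F_4$ if and only if $A$ is open in the ordinary system.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that no step of the ordinary system makes two disjoint circles meet.

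(1) Take circles $m_1,\dots,m_4$, a circle $c_v$ for each $v\in\Gamma$, and four isolated points. Add one common point for each pair $m_i,c_v$, and one for each pair $c_u,c_v$ with $uv$ an edge. An ordinary free completion is a Benz plane, and it is open in the projective system. The $m_i$ stay pairwise disjoint. A new circle has at most three points when it is created, so it never meets more than three of the $m_i$. Hence the $c_v$ are exactly the circles which meet all four, and two of them meet exactly when the corresponding vertices are adjacent.

(2) If $A$ is open in the ordinary system, then $M\models T^+$ by Proposition~\ref{prop:benz}. Conversely, suppose that $M\models T^+$. The least full set $D\supseteq A$ in $M$ is open by (A). Each $q\in D\setminus A$ is a point with exactly two neighbours in $D$. These are circles $c,c'\in A$ with another common point $p\in A$. It suffices to show that deleting one such $q$ preserves openness.

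List the vertices so that each comes after its base. The only bases which can contain $q$ are those of $c$, $c'$ and $p$. If $q$ is not in the base of $p$, delete it from the list and from the bases. Otherwise $c$ and $c'$ are the only neighbours of $p$ which precede $p$, and at most one of them precedes $q$. Then delete $q$, and let $p$ take its place in the list and in the bases of $c$ and $c'$. In both cases we obtain a construction.
\end{proof}

\end{document}
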